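\documentclass[12pt,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Merging of thermalized regions in eternal inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The comoving points that inflate forever form a random fractal $E$. Thermalized regions are known to merge into one domain if $\dim E<2$, and it has been conjectured that they fail to merge when $\dim E$ is close to $3$. I show that the conjecture is false for the Langevin equation of stochastic inflation with spatially correlated noise. I derive a criterion for merging that compares two universes driven by correlated noises and contains the bound $\dim E<2$ as a special case. With probability one, and whatever the value of $\dim E$, thermalized regions merge for every strictly monotonic one-field potential. The same holds, at constant expansion rate, for every strictly concave potential of two or more fields. For noise of finite range, a sufficiently steep and wide barrier instead keeps all thermalized domains bounded. Both behaviors occur at every Hausdorff dimension close enough to $3$.
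\end{abstract}

\maketitle

\section{Introduction}

During inflation, the inflaton averaged over a Hubble volume performs a random walk, and inflating regions may be produced faster than they thermalize \cite{EI}. Each comoving point thermalizes with probability $1$, but there remains an exceptional set $E$ of points that never do. Building on Ref.~\cite{AV}, Winitzki \cite{W} introduced this ``eternal fractal'' and estimated its dimension by counting the mean number of inflating horizon volumes. The result is
\begin{equation}
\dim E=3-\gamma ,\label{dim}
\end{equation}
where $\gamma$ is the rate at which the inflating comoving volume decays per $e$-folding.

A harder question is whether the thermalized regions eventually join into one domain or stay separated by eternally inflating walls. Walls are forced by topology when the inflaton can roll to two distinct vacua \cite{Top}. For chaotic inflation, simulations suggest merging \cite{LLM}. Since a wall has dimension at least $2$, merging is guaranteed if $\dim E<2$ \cite{W}. Typical models have $\gamma\ll1$, however, and for these the question was left open. Guided by the results of Guth and Weinberg on bubble nucleation \cite{GW}, Winitzki conjectured that merging does not occur when $\dim E$ is sufficiently close to $3$.

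Later studies of the topology used models with independent decay events. Sekino, Shenker and Susskind \cite{SSS} classified the phases of eternal inflation by means of theorems on Mandelbrot percolation \cite{CC}; see also Ref.~\cite{Czech}. In that model walls do exist at small decay rate, in agreement with the conjecture. For a random-walking inflaton, the onset of eternal inflation \cite{Crem} and the sizes of inflating regions \cite{JH} have been analyzed, and upward fluctuations have been related to the thick points of a log-correlated Gaussian field \cite{CIM}. To my knowledge, $\dim E<2$ has remained the only general condition for merging.

The closest mathematical result is due to Aru, Papon and Powell \cite{APP}, who used conformal loop ensembles to prove that the thick points of the planar Gaussian free field are totally disconnected. In high dimensions, thick points contain unbounded paths \cite{DGZ}. On a linear slope the eternal points are thick points of the noise, so the result on monotonic potentials below is a relative of the theorem of Ref.~\cite{APP}. The proof given here is independent of it and also applies to hilltops, where eternal points need not be thick.

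In this paper I work with the Langevin equation, keeping the spatial correlations of the noise. In Sec.~\ref{model} I define the model and prove that Eq.~(\ref{dim}) gives the Hausdorff dimension of $E$. In Sec.~\ref{cond} I show that if walls are possible, then two copies of the universe share an eternal point on a fixed plane with nonzero probability, for any correlation coefficient $\rho$ between their late-time noises. The choice $\rho=0$ returns the bound $\dim E<2$. In Sec.~\ref{models}, the choice $\rho=-1$ proves merging for monotonic potentials, and $\rho=+1$ proves it for hilltops with several fields. I then show that a barrier prevents merging, and give models of equal dimension and opposite topology.

\section{The eternal set with correlated noise}
\label{model}

\subsection{The Langevin equation}

Let $t$ be the time at which the comoving coarse-graining length is $e^{-t}$. The noise accumulated at $x\in\mathbb R^3$ is a centered Gaussian field $W(x,t)$ with
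\begin{equation}
\langle W(x,t)W(x',t')\rangle=\int_0^{\min(t,t')}c\left(e^s|x-x'|\right)ds .
\label{noise}
\end{equation}
Here $c(|x|)$ is a smooth positive definite function on $\mathbb R^3$, with $c(0)=1$ and $|c(r)|\le Cr^{-\alpha}$ for some $\alpha>0$. (The letter $C$ denotes constants that may change from line to line.) The field $W$ is smooth in $x$ and is a standard Brownian motion at each $x$. A sharp momentum cutoff gives $c(r)=\sin r/r$. The noise has \emph{finite range} if $c(r)=0$ for $r\ge1$ in suitable units, as is often assumed in simulations \cite{VVW}.

A single inflaton obeys the Ito equation
\begin{equation}
d\phi=-\frac{H'}{4\pi H}\,dt+\frac{H}{2\pi}\,dW,\qquad H=\sqrt{8\pi V(\phi)/3},
\label{phi}
\end{equation}
whose coefficients are those used in Ref.~\cite{W} to define $\gamma$. The slow-roll suppressed difference between $dt$ and $d\ln a$ is neglected. I take Eqs.~(\ref{noise}) and (\ref{phi}) as the definition of the model, with thermalization at $\phi_*$ and a reflecting boundary at $\phi_{Pl}>\phi_*$.

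The variable $Y=\int_{\phi_*}^{\phi}2\pi\,d\phi/H$ ranges over an interval $\Omega=[0,L]$ and satisfies
\begin{equation}
dY=b(Y)\,dt+dW-dK,\qquad Y(x,0)=y_0 .
\label{Y}
\end{equation}
The reflection term $K$ is nondecreasing and grows only when $Y=L$. Ito's formula gives
\begin{equation}
b=-H'(\phi)\left(\frac1{2H^2}+\frac1{4\pi}\right)
=\frac{d}{dY}\left(\frac{\pi}{2H^2}-\frac12\ln H\right).
\label{b}
\end{equation}
Thus $b$ has the sign of $-V'$. The last bracket maps $H\in(0,\infty)$ monotonically onto $\mathbb R$, so every drift $b$ comes from some potential. The integration constant can be chosen to make $H$ as small as desired.

For $n\ge2$ fields I treat $H$ as constant. Then Eq.~(\ref{Y}) holds for the vector $Y=2\pi\phi/H$, with $n$ independent copies of the noise, $K=0$, and $b$ a positive multiple of $-\nabla V$. The inflating range $\Omega\subset\mathbb R^n$ is a smooth compact convex body, and thermalization occurs on its whole boundary.

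In both cases $y_0\in\Omega$ is not on the thermalization boundary, and $b$ is Lipschitz. Let $\Lambda$ be the larger of $1$ and the Lipschitz constant of $b$. The derivative of $b$ is of the order of the slow-roll parameters, so $\Lambda=1$ in slow roll. It is convenient to continue $b$ outside $\Omega$ as a bounded function with the same $\Lambda$, so that $Y$ is defined at all times. The eternal and thermalized sets are
\begin{equation}
E=\{x:\ Y(x,t)\in\Omega\ \text{for all }t\ge0\},\qquad T=\mathbb R^3\setminus E .
\end{equation}
They do not depend on the continuation, and $E$ is closed. \emph{Merging} means that $T$ is connected. In that case any two thermalized points are joined by a path in $T$, and by compactness the whole path has thermalized at some finite time.

Let $\psi$ be the principal eigenfunction of $\mathcal L=\frac12\Delta+b\cdot\nabla$ on $\Omega$,
\begin{equation}
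\mathcal L\psi=-\gamma\psi ,\qquad\gamma>0 .
\end{equation}
It vanishes on the thermalization boundary, is positive elsewhere in $\Omega$, and satisfies $\psi'(L)=0$ when $n=1$.

Let $\Omega_\eta$ be obtained by moving the thermalization boundary outward by $\eta$. The principal eigenvalue is continuous in $\eta$. Given $\gamma'<\gamma$, for small $\eta$ the principal eigenfunction $u$ of $\Omega_{2\eta}$ therefore satisfies
\begin{equation}
\mathcal Lu\le-\gamma'u,\qquad C^{-1}\le u\le C,\qquad|\nabla u|\le C\quad\text{on }\Omega_\eta .
\label{u}
\end{equation}
Hence $e^{\gamma't}u(Y)$ is a supermartingale until $Y$ leaves $\Omega_\eta$, and for every starting value
\begin{equation}
\mathrm{Prob}\left(Y\text{ stays in }\Omega_\eta\text{ until time }t\right)\le Ce^{-\gamma't}.
\label{surv}
\end{equation}
In particular, a given point is eternal with probability $0$, and $T$ is dense.

\subsection{Neighboring world-lines}

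To control all comoving points at once, we need to know how fast nearby world-lines come to differ. I claim that for any $\delta>0$ and any ball $B$, with probability $1$ there is a random constant $C$ such that
\begin{equation}
|Y(x,t)-Y(x',t)|\le Ce^{(\Lambda+\delta)t}|x-x'|,\qquad x,x'\in B,\quad t\ge0 .
\label{lip}
\end{equation}

At fixed $x$, a spatial derivative of $W$ of order $k\ge1$ is a Gaussian martingale with variance at most $Ce^{2kt}$. Let $Q$ be a cube of side $e^{-t}$, and let $p>3$. The Sobolev inequality bounds $\sup_Q|\nabla W|^p$ by a constant times the average over $Q$ of $|\nabla W|^p+e^{-pt}|\nabla\nabla W|^p$. With Doob's inequality this gives
\begin{equation}
\Big\langle\sup_{x\in Q,\ s\le t}|\nabla W(x,s)|^p\Big\rangle\le C_p\,e^{pt}.
\label{grad}
\end{equation}
The ball is covered by $Ce^{3t}$ such cubes. So $|\nabla W|$ exceeds $e^{(1+\delta)t}$ somewhere in $B\times[0,t]$ with probability at most $Ce^{(3-p\delta)t}$. For large $p$ this is summable over integer $t$. By the Borel--Cantelli lemma, $|\nabla W|\le Ce^{(1+\delta)t}$ on $B$ for all $t$.

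Write $d(t)$ for the left side of Eq.~(\ref{lip}). Then
\begin{equation}
d(t)\le2\sup_{s\le t}|W(x,s)-W(x',s)|+\Lambda\int_0^td(s)\,ds .
\end{equation}
Without reflection this is immediate from Eq.~(\ref{Y}). With reflection, integrate from the last time at which the two solutions were equal. After that time only the larger one can be reflected, which reduces the difference. Gronwall's inequality now gives Eq.~(\ref{lip}).

We shall use this as follows. For integer $t$, take a grid of spacing
\begin{equation}
r_t=e^{-(\Lambda+2\delta)t}.
\label{grid}
\end{equation}
For any $\eta>0$ and all large $t$, if $x\in E\cap B$, then the field at the grid point nearest to $x$ stays in $\Omega_\eta$ until time $t$.

\subsection{Hausdorff dimension}
\label{haus}

\emph{If $\Lambda=1$ and $\gamma<3$, the Hausdorff dimension of $E$ equals $3-\gamma$ with probability $1$.} The proof uses the second moment method familiar from multiplicative chaos \cite{Kahane}.

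For the upper bound, fix $\gamma'<\gamma$ and $\eta$ as in Eq.~(\ref{surv}). The mean number of grid points in a ball that stay in $\Omega_\eta$ until time $t$ is at most $Cr_t^{-3}e^{-\gamma't}$. By Markov's inequality and the Borel--Cantelli lemma, the actual number is eventually at most $t^2$ times this. The grid cells around these points cover the eternal points, so $\dim E\le3-\gamma'/(1+2\delta)$. Now let $\delta\to0$ and $\gamma'\to\gamma$.

For the lower bound, let $m(x,t)=e^{\gamma t}\psi(Y(x,t))$ until $Y(x,\cdot)$ first reaches the thermalization boundary, and $m=0$ afterwards. This is a martingale with mean $\psi(y_0)$. Take two points at distance $r\le1$ and put $t_r=\ln(1/r)$. Let $P_2(t)$ be the probability that neither has reached the boundary by time $t$. Equation~(\ref{surv}) gives $P_2(t)\le Ce^{-\gamma't}$.

While both points inflate, Ito's formula and Eq.~(\ref{u}) show that the drift of $u(Y(x,t))\,u(Y(x',t))$ is at most $-2\gamma'+C|c(e^tr)|$ times this product. The integral of $|c(e^tr)|$ over $t>t_r$ is bounded independently of $r$. Therefore
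\begin{equation}
P_2(t)\le Ce^{-\gamma't_r-2\gamma'(t-t_r)},\qquad t\ge t_r .
\end{equation}
Choose $\gamma'$ with $2(\gamma-\gamma')<\alpha$. Since $\nabla\psi$ is bounded, the two estimates of $P_2$ give, uniformly in $t$,
\begin{equation}
\langle m(x,t)m(x',t)\rangle\le\psi(y_0)^2+C\int_0^\infty e^{2\gamma s}|c(e^sr)|P_2(s)\,ds\le Cr^{\gamma'-2\gamma}.
\label{two}
\end{equation}

Take $0<\sigma<3+\gamma'-2\gamma$. On a closed cube of unit diameter, the measures $m(x,t)\,d^3x$ form a nonnegative martingale and converge weakly to a measure $\mu$ supported on $E$. By Eq.~(\ref{two}) their total masses have bounded second moments, so $\mu\ne0$ with nonzero probability. By Eq.~(\ref{two}) and Fatou's lemma, $\iint|x-x'|^{-\sigma}d\mu\,d\mu$ has finite mean. Frostman's energy criterion then gives $\dim E\ge\sigma$ with nonzero probability.

This event is invariant under translations. The noise is ergodic under translations, since it is Gaussian and its covariance vanishes at large distance. The event therefore has probability $1$. Finally, $\sigma$ can be taken arbitrarily close to $3-\gamma$.

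\section{Conditions for merging}
\label{cond}

\subsection{Plane sections of the eternal set}
\label{plane}

A \emph{continuum} will mean a compact connected set with more than one point. Call the model \emph{wall-free} if, for each fixed plane $\Pi$, the section $E\cap\Pi$ contains no continuum with probability $1$.

\emph{In a wall-free model, with probability $1$, the set $T\cap U$ is connected for every convex open $U\subset\mathbb R^3$, and $E$ has topological dimension at most $1$.} Thus thermalized regions merge inside every ball, however small, and $E$ contains no piece of a topological surface, differentiable or not.

To prove this I use three facts of dimension theory \cite{HW}. A compact set without continua has topological dimension at most $0$. So does a countable union of such sets. Removing a set of dimension $0$ cannot disconnect a connected open subset of the plane.

With probability $1$, none of the countably many rational planes contains a continuum of $E$. Two rational points of $T\cap U$ lie in such a plane $\Pi$, and so belong to the connected set $(U\cap\Pi)\setminus E$. Every component of the open set $T\cap U$ contains a rational point, so there is only one component. Also, each point lies inside arbitrarily small rational cubes, whose surfaces meet $E$ in sets of dimension at most $0$. This bounds the topological dimension of $E$ by $1$.

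Next I reduce the presence of a continuum to countably many events. Choose Cartesian coordinates $(\xi,h)$ in $\Pi$, and rational numbers $\xi_1<\xi_2$ and $-l<h_1<h_2<l$. A \emph{descending crossing} is a continuum in the rectangle $[\xi_1,\xi_2]\times[-l,l]$ that meets the left side at a height $h\ge h_2$ and the right side at a height $h\le h_1$. An \emph{ascending crossing} is the mirror image of a descending one under $\xi\to\xi_1+\xi_2-\xi$. A descending and an ascending crossing with the same parameters must intersect, because their points of contact alternate around the rectangle.

Fix two coordinate frames in $\Pi$, rotated by $45^\circ$ from each other. \emph{Every continuum in $\Pi$ contains a descending or an ascending crossing in one of these frames.}

Suppose that a continuum $F$ contains none. In at least one frame its projection on the $\xi$ axis is a nontrivial interval, and we choose rational $\xi_1<\xi_2$ inside it. By the cut wire theorem \cite{Nadler}, a continuum that meets both edges of a strip contains a continuum that lies in the strip and meets both edges. Let $F_1\subset F$ be such a continuum for the strip $\xi_1\le\xi\le\xi_2$. Since $F_1$ is not a crossing, all its points on the two edges have one and the same height $h_0$.

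For rational $\xi'\in(\xi_1,\xi_2)$, apply the same argument to $F_1$ and the strip $\xi_1\le\xi\le\xi'$. The resulting continuum can meet the left edge only at $(\xi_1,h_0)$, so it contains $(\xi',h_0)$. Since $F$ is closed, it contains a straight segment parallel to the $\xi$ axis. This segment has a nontrivial projection in the other frame. By the same reasoning it must contain a segment parallel to the other $\xi$ axis, which is impossible.

\subsection{Two copies of the universe}
\label{copies}

Fix $\rho\in[-1,1]$ and a time $t_0$, and let $W'$ be an independent copy of $W$. Define a second noise by
\begin{equation}
d\tilde W=\begin{cases}dW',&t\le t_0,\\ \rho\,dW+\sqrt{1-\rho^2}\,dW',&t>t_0 .\end{cases}
\label{couple}
\end{equation}
It has the same distribution as $W$, and its increments after $t_0$ are independent of both histories up to $t_0$. Let $\tilde Y$ and $\tilde E$ be the field and the eternal set that it generates.

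\emph{Suppose there is a $\rho$ such that, for each plane $\Pi$ and each integer $t_0\ge1$,}
\begin{equation}
E\cap\tilde E\cap\Pi=\emptyset\quad\text{with probability }1 .
\label{disjoint}
\end{equation}
\emph{Then the model is wall-free.}

The idea is that two events of probability greater than $1/2$ must sometimes occur together, however they are correlated. Combining this with a symmetry of planar crossings is standard in percolation theory; see, e.g., Ref.~\cite{BG}. Here a crossing may be very improbable, but it becomes probable after conditioning on a long enough history.

Suppose that $E\cap\Pi$ contains a continuum with nonzero probability. By Sec.~\ref{plane}, there are a frame and a set of rational parameters for which $E$ contains a crossing with nonzero probability. Let $A_1$ and $A_2$ be the events that $E$ contains a descending and an ascending crossing with these parameters. The noise is invariant under reflections of space, so both events have nonzero probability.

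Let $p_i(t)$ be the conditional probability of $A_i$ given the noise up to time $t$. By L\'evy's zero--one law, $p_i(t)$ converges with probability $1$ to the indicator of $A_i$. Hence there is an integer $t_0\ge1$ for which each of the inequalities $p_1(t_0)>2/3$ and $p_2(t_0)>2/3$ holds with nonzero probability.

Use this $t_0$ in Eq.~(\ref{couple}). The two histories up to $t_0$ are independent. So with nonzero probability the first has $p_1>2/3$ and the second has $p_2>2/3$. Given two such histories, $A_1$ occurs in the first universe and $A_2$ in the second with probability at least $2/3+2/3-1=1/3$. The two crossings then intersect, which contradicts Eq.~(\ref{disjoint}).

\subsection{A criterion in terms of a decay rate}
\label{rate}

Condition (\ref{disjoint}) can be checked on a single world-line. Consider two solutions of Eq.~(\ref{Y}) driven by Brownian motions with correlation $\rho$. The pair is a diffusion with generator
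\begin{equation}
\mathcal L_y+\mathcal L_{\tilde y}+\rho\,\nabla_y\cdot\nabla_{\tilde y}.
\end{equation}
\emph{The model is wall-free if, for some $\rho$, some $\eta>0$ and some $\Gamma>2\Lambda$,}
\begin{equation}
\mathrm{Prob}\left(Y\text{ and }\tilde Y\text{ both stay in }\Omega_\eta\text{ for a time }t\right)\le Ce^{-\Gamma t}
\label{crit}
\end{equation}
\emph{uniformly in the two starting values.}

To see this, choose $\delta$ with $2(\Lambda+2\delta)<\Gamma$. A grid of spacing (\ref{grid}) in a bounded part of $\Pi$ has at most $Ce^{2(\Lambda+2\delta)t}$ points. Each of them stays in $\Omega_\eta$ in both universes until time $t$ with probability at most $Ce^{-\Gamma(t-t_0)}$. By the Borel--Cantelli lemma, there is no such grid point for large $t$. A point of $E\cap\tilde E\cap\Pi$ would produce one for every large $t$, by Eq.~(\ref{lip}) applied to both universes. This proves Eq.~(\ref{disjoint}).

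For $\rho=0$, Eq.~(\ref{surv}) gives Eq.~(\ref{crit}) with any $\Gamma<2\gamma$. In slow roll the criterion then reads $\gamma>1$, which is the bound $\dim E<2$ of Ref.~\cite{W}. Other values of $\rho$ can do much better.

\section{Merging in particular models}
\label{models}

\subsection{Monotonic potentials}
\label{mono}

\emph{A one-field model is wall-free if $V$ is strictly increasing on $[\phi_*,\phi_{Pl}]$.} The slope may be arbitrarily small and may vanish at inflection points. No condition on $\gamma$ or $\Lambda$ is needed.

Take $\rho=-1$, so that each upward fluctuation in one universe is a downward fluctuation in the other. By Eq.~(\ref{b}), $b\le0$, and $b<0$ on an open dense subset of $[0,L]$. Continue $b$ so that it is negative for $y<0$. The noise cancels in the sum of the two fields,
\begin{equation}
d(Y+\tilde Y)=\left[b(Y)+b(\tilde Y)\right]dt-dK-d\tilde K\le-|b(Y)|\,dt .
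\label{sum}
\end{equation}
If both fields stay in $\Omega_\eta=[-\eta,L]$ for a time $t$, it follows that
\begin{equation}
\int_0^t|b(Y)|\,ds\le A\equiv2L+2\eta .
\label{budget}
\end{equation}

It remains to show that the probability of this decays faster than any exponential. For a solution starting at $y$, define
\begin{equation}
g_\lambda(y)=\Big\langle\exp\Big(-\lambda\int_0^1|b(Y)|\,ds\Big)\Big\rangle .
\end{equation}
This function is continuous in $y$, because the solution depends continuously on its starting value. With probability $1$ the path of $Y$ is continuous and not constant. Its range then contains an interval, so it spends a nonzero time where $b<0$. Therefore $g_\lambda(y)$ decreases to $0$ as $\lambda\to\infty$. By Dini's theorem the convergence is uniform on $\Omega_\eta$.

Given any $\Gamma$, choose $\lambda$ so that $g_\lambda\le e^{-\Gamma}$ on $\Omega_\eta$. On the event (\ref{budget}) we have $1\le e^{\lambda A}\exp(-\lambda\int_0^t|b(Y)|\,ds)$. Averaging this and using the Markov property at integer times, we find that both fields stay in $\Omega_\eta$ for an integer time $t$ with probability at most $e^{\lambda A}e^{-\Gamma t}$. Thus Eq.~(\ref{crit}) holds for every $\Gamma$, and the statement follows.

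The reflecting boundary is not essential. If world-lines that reach $\phi_{Pl}$ are discarded, the eternal set becomes smaller and still contains no walls.\footnote{The discarded super-Planckian domains have nonzero volume. I make no claim about whether they can enclose thermalized regions.} If there is no upper boundary and $b\le-\varepsilon<0$, the sum in Eq.~(\ref{sum}) decreases at least linearly, so Eq.~(\ref{disjoint}) holds directly. This case includes $V\propto\phi^2$. The same argument, applied to $e\cdot(Y+\tilde Y)$, covers several fields whenever $e\cdot b<0$ on $\Omega$ for some fixed vector $e$.

\subsection{Hilltops with several fields}
\label{hill}

\emph{A model with $n\ge2$ fields is wall-free if $V$ is strictly concave on $\Omega$.}

Now take $\rho=+1$. The noise cancels in the difference $D=Y-\tilde Y$, and for $t\ge t_0$
\begin{equation}
\frac{d}{dt}|D|^2=2\,(Y-\tilde Y)\cdot\left[b(Y)-b(\tilde Y)\right].
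\end{equation}
By strict concavity, the right side is positive for distinct $Y,\tilde Y\in\Omega$. Suppose that $x\in E\cap\tilde E$ and $D(x,t_0)\ne0$. Then $|D|$ never falls below its value at $t_0$. By compactness of $\Omega$, the right side is bounded below by a positive constant. So $|D|$ eventually exceeds the diameter of $\Omega$, which is a contradiction. Hence
\begin{equation}
E\cap\tilde E\cap\Pi\subset Z\equiv\{x\in\Pi:\ D(x,t_0)=0\}.
\end{equation}

The set $Z$ is defined by $n\ge2$ equations in two variables, and I now show that it is countable. A diffusion with unit noise and bounded Lipschitz drift has a bounded probability density at time $t_0\ge1$ \cite{Friedman}. The two universes are independent up to $t_0$, so $\mathrm{Prob}(|D(x,t_0)|\le\varepsilon)\le C\varepsilon^n$.

Divide a unit square of $\Pi$ into $j^2$ equal cells. For an integer $k$, let $N_j$ be the number of cells with $|D(\cdot,t_0)|\le k/j$ at the center. Then
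\begin{equation}
\langle N_j\rangle\le Ck^nj^{2-n}\le Ck^n .
\end{equation}
By Fatou's lemma, with probability $1$ we have $\liminf_jN_j<\infty$ for every $k$. By Eq.~(\ref{lip}), $D(\cdot,t_0)$ is Lipschitz on the square. When $k$ exceeds its Lipschitz constant, every cell that meets $Z$ is counted in $N_j$. So $Z$ has finitely many points in each unit square.

The countable set $Z$ is determined by the histories up to $t_0$. Given these histories, each point of $Z$ is eternal with probability $0$, by Eq.~(\ref{surv}). This proves Eq.~(\ref{disjoint}).

\subsection{Potentials with a barrier}
\label{barrier}

Consider one field and noise of finite range. \emph{For each $\beta>\sqrt6$ there is a width $w_0$, depending only on $\beta$ and the noise, with the following property. If $b\ge\beta$ on an interval $[a,a+w]\subset[0,L]$ with $w>w_0$, and $y_0\ge a+w$, then with probability $1$ every component of $T$ is bounded.} Since $T$ is dense, there are then infinitely many separate thermalized domains.

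The idea is to cover $T$ by rare events that are independent from scale to scale, and then to apply a recursion of the kind used in fractal percolation \cite{CC}.

Let $M\ge5$ be an integer and $\tau=\ln M$. For $j\ge0$, let $B_j$ be the open set of points $x$ at which
\begin{equation}
W(x,s)-W(x,s')>\beta\tau\quad\text{for some }j\tau\le s\le s'\le(j+1)\tau .
\end{equation}
Put $w_0=2\beta\tau$. A thermalized world-line passes from $a+w$ to $a$ during some time interval $[s,s']$, staying strictly between these values in its interior. By Eq.~(\ref{Y}),
\begin{equation}
W(x,s)-W(x,s')\ge w+\beta(s'-s).
\end{equation}
The interval meets at most $(s'-s)/\tau+2$ of the blocks $[j\tau,(j+1)\tau]$. If $x$ belonged to no $B_j$, the left side would be at most $\beta(s'-s)+w_0$. Hence $T\subset\bigcup_jB_j$.

Let $\epsilon(M)$ be the probability that $B_0$ meets $[-2,2]^3$. For $x$ in a cube of side $1/M$ and $s,s'\in[0,\tau]$, the Gaussian field $W(x,s)-W(x,s')$ has variance at most $\tau$. Its mean supremum is at most $C\sqrt\tau$, by Doob's inequality at the center of the cube and Eq.~(\ref{grad}). By the Borell--TIS inequality \cite{AT}, the supremum exceeds its mean by $v$ with probability at most $e^{-v^2/2\tau}$. Summing over $(4M)^3$ cubes gives
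\begin{equation}
\epsilon(M)\le M^{3-\beta^2/2+o(1)}\to0\qquad(M\to\infty).
\end{equation}

Let $U_i=\bigcup_{j<i}B_j$. Call a site $z\in\mathbb Z^3$ \emph{bad} for $U_i$ if $U_i$ contains a path from $z+[-1,1]^3$ to the boundary of $z+[-2,2]^3$. Let $q_i$ be the probability of this, so that $q_0=0$. The event depends only on the noise in $z+[-2,2]^3$. Sites at mutual distance at least $5$ in the maximum norm are therefore independent.

A \emph{chain} is a sequence of distinct sites, each among the $26$ neighbors of the previous one. Any $k$ sites include at least $k/9^3$ at mutual distance at least $5$. Set $q_*=52^{-729}$. If $q_i\le q_*$, a given site starts a chain of $k$ bad sites with probability at most
\begin{equation}
26^k\,q_*^{k/729}=2^{-k}.
\label{chain}
\end{equation}
If a path in $U_i$ has diameter greater than $4$ in the maximum norm, then every site $z$ whose cell $z+[-\frac12,\frac12]^3$ meets the path is bad. These sites are connected to each other by chains.

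Suppose that the origin is bad for $U_{i+1}$ and that $B_0$ misses $[-2,2]^3$. Then the required path lies in $B_1\cup\dots\cup B_i$. By Eq.~(\ref{noise}), this set enlarged $M$ times has the distribution of $U_i$. The enlarged path runs from $[-M,M]^3$ to the boundary of $[-2M,2M]^3$, so it yields a chain of $M$ bad sites starting in $[-M,M]^3$. Thus $q_i\le q_*$ implies
\begin{equation}
q_{i+1}\le\epsilon(M)+(2M+1)^3\,2^{-M}.
\end{equation}
Fix $M$ so large that the right side is at most $q_*$. By induction, $q_i\le q_*$ for all $i$.

A path in $\bigcup_jB_j$ is compact and so lies in some $U_i$. Equation~(\ref{chain}) therefore holds for the full union as well. An unbounded component of the open set $T$ would give arbitrarily long bad chains starting from one site, and this has probability $0$.

\subsection{The fractal dimension does not determine merging}

Take the constant drift $b=-\varepsilon$ on $[0,1/\varepsilon]$. Rescaling $y$ shows that $\gamma$ is a fixed positive multiple of $\varepsilon^2$. By Sec.~\ref{haus}, $\dim E$ takes every value in $(0,3)$ as $\varepsilon$ varies. By Sec.~\ref{mono}, thermalized regions merge in all of these models. This disproves the conjecture of Ref.~\cite{W}.

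A counterexample without any Planck boundary is the quadratic hilltop $b(y)=\kappa y$ on a ball of radius $R/\sqrt\kappa$ in $\mathbb R^n$, with $n\ge2$ and $0<\kappa\le1$. At fixed $R$, rescaling shows that $\gamma$ is proportional to $\kappa$. So $\dim E\to3$ as $\kappa\to0$, while merging holds for every $\kappa$ by Sec.~\ref{hill}.

For comparison, take noise of finite range and
\begin{equation}
b(y)=\min(y-1,\ 3,\ L-1-y),\qquad y_0=L-1 .
\end{equation}
Here $\Lambda=1$, and $b=3>\sqrt6$ on $[4,L-4]$. For large $L$, all thermalized domains are bounded by Sec.~\ref{barrier}. The eigenvalue
\begin{equation}
\gamma=\min_{f(0)=0}\frac{\int_0^L\frac12f'^2\,e^{2\int_0^yb}\,dy}{\int_0^Lf^2\,e^{2\int_0^yb}\,dy}
\end{equation}
is continuous in $L$, and the trial function $f=\min(y,1)$ shows that it tends to $0$ as $L\to\infty$. Hence \emph{every dimension below $3$ and sufficiently close to it is realized by two models with the same noise, one with a single thermalized domain and one with infinitely many bounded domains.}

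The shape of the potential gives a sharp statement instead. Let $V$ be smooth and positive on $[\phi_*,\phi_{Pl}]$ and not constant on any interval, and let the noise have finite range. \emph{Thermalized regions merge for every normalization $sV$, $s>0$, and every initial value if and only if $V$ is increasing.}

Sufficiency was shown in Sec.~\ref{mono}. Conversely, if $V$ is not increasing, then $V'<0$ on some closed interval of $\phi$. By Eq.~(\ref{b}), both the minimum of $b$ on this interval and its length in the variable $Y$ grow as $s^{-1/2}$ when $s\to0$. For small $s$ and an initial value beyond this interval, Sec.~\ref{barrier} applies.

\section{Summary and discussion}

I have studied the topology of the eternal set for the Langevin equation with spatially correlated noise. The main tool is a comparison of two universes. If eternal walls are possible, the two must share an eternal point on a fixed plane with nonzero probability, for any correlation between their late-time noises. Independent noises reproduce the bound $\dim E<2$. Opposite noises prove merging for all strictly monotonic one-field potentials, as the simulations of Ref.~\cite{LLM} suggested for chaotic inflation. Identical noises prove it for concave potentials of two or more fields.

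In these models $E$ contains no surfaces, although its Hausdorff dimension can be arbitrarily close to $3$. The property called $\bar S_2$ in Ref.~\cite{W} thus holds with probability $1$. In the language of Ref.~\cite{SSS}, these models are never in the black island phase, however slowly the inflating volume decays. The analogy with bubble nucleation fails because the field does not stay on a slope or a hilltop without continued help from the noise. A field trapped behind a barrier needs no such help, and there the analogy gives the right answer.

The results are exact for the model of Sec.~\ref{model}. In that model the noise is white in time and its correlation length does not depend on the field. For several fields, $H$ is constant. The barrier result also assumes noise of finite range.

Exactly flat plateaus and shallow local minima are not settled here, although Eq.~(\ref{crit}) can be tested for any given potential. It also remains open whether a wall-free eternal set of dimension near $3$ contains curves. This would distinguish the tubular phase from the white island phase of Ref.~\cite{SSS}, and is a three-dimensional version of the problem studied in Ref.~\cite{DGZ}.

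\begin{thebibliography}{99}
\bibitem{EI} A. Vilenkin, Phys. Rev. D \textbf{27}, 2848 (1983); A. D. Linde, Phys. Lett. B \textbf{175}, 395 (1986); A. A. Starobinsky, Lect. Notes Phys. \textbf{246}, 107 (1986).
\bibitem{AV} M. Aryal and A. Vilenkin, Phys. Lett. B \textbf{199}, 351 (1987).
\bibitem{W} S. Winitzki, Phys. Rev. D \textbf{65}, 083506 (2002), gr-qc/0111048.
\bibitem{Top} A. D. Linde, Phys. Lett. B \textbf{327}, 208 (1994); A. Vilenkin, Phys. Rev. Lett. \textbf{72}, 3137 (1994).
\bibitem{LLM} A. D. Linde, D. A. Linde, and A. Mezhlumian, Phys. Rev. D \textbf{49}, 1783 (1994).
\bibitem{GW} A. H. Guth and E. J. Weinberg, Nucl. Phys. B \textbf{212}, 321 (1983).
\bibitem{SSS} Y. Sekino, S. Shenker, and L. Susskind, \emph{On the topological phases of eternal inflation}, arXiv:1003.1347.
\bibitem{CC} J. T. Chayes, L. Chayes, and R. Durrett, Probab. Theory Relat. Fields \textbf{77}, 307 (1988); J. T. Chayes, L. Chayes, E. Grannan, and G. Swindle, \emph{ibid.} \textbf{90}, 291 (1991).
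\bibitem{Czech} B. Czech, Phys. Rev. D \textbf{84}, 064021 (2011).
\bibitem{Crem} P. Creminelli, S. Dubovsky, A. Nicolis, L. Senatore, and M. Zaldarriaga, JHEP \textbf{09}, 036 (2008).
\bibitem{JH} M. Jain and M. P. Hertzberg, \emph{Statistics of inflating regions in eternal inflation}, arXiv:1904.04262.
\bibitem{CIM} J. Cotler, V. Ivo, and J. Maldacena, \emph{Renormalization in Liouville gravity and stochastic inflation}, arXiv:2608.26244.
\bibitem{APP} J. Aru, L. Papon, and E. Powell, \emph{Thick points of the planar GFF are totally disconnected for all $\gamma\ne0$}, arXiv:2209.04247.
\bibitem{DGZ} J. Ding, E. Gwynne, and Z. Zhuang, \emph{Percolation of thick points of the log-correlated Gaussian field in high dimensions}, arXiv:2410.22075.
\bibitem{VVW} V. Vanchurin, A. Vilenkin, and S. Winitzki, gr-qc/9905097; S. Winitzki and A. Vilenkin, gr-qc/9911029.
\bibitem{Kahane} J.-P. Kahane, Ann. Sci. Math. Qu\'ebec \textbf{9}, 105 (1985); X. Hu, J. Miller, and Y. Peres, Ann. Probab. \textbf{38}, 896 (2010).
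\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory} (Princeton University Press, 1941), Chaps. II and IV.
\bibitem{Nadler} S. B. Nadler, \emph{Continuum Theory: An Introduction} (Marcel Dekker, 1992), Chap. V.
\bibitem{BG} V. Beffara and D. Gayet, Publ. Math. IH\'ES \textbf{126}, 131 (2017).
\bibitem{Friedman} A. Friedman, \emph{Partial Differential Equations of Parabolic Type} (Prentice-Hall, 1964), Chap. 1.
\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry} (Springer, 2007), Chap. 2.
\end{thebibliography}

\end{document}
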